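\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{ass}{Assumption}
\newtheorem{lem}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\title{All or Nothing: Social comparison networks and relative mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Is social mobility good for welfare when people compare themselves with their friends? Allmis, Elliott, Ghiglino and Langtry (2026) find an inverse-U, in a model where mobility also changes the income distribution. We hold the distribution fixed and show that their conclusion reverses. Welfare falls as a society leaves complete immobility and rises as it approaches complete mobility, at every level of integration. We then find the best way to allocate any given income distribution, among all rules that increase in ability and background, when friends mix uniformly on the trait they do not share. With quadratic comparison costs and standard preferences, the utilitarian optimum is pure meritocracy if more than half of friendships follow ability, and pure inheritance if fewer do. This holds however strong comparisons are. For general smooth preferences and inequality-averse welfare, pure meritocracy is optimal once integration passes a threshold below one. The proofs rest on an Efron--Stein inequality for Nash equilibrium welfare.
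\end{abstract}

\newpage

A reform that makes earnings depend more on talent and less on birth can do two things. It can change who receives which income, and it can change the incomes on offer. The first is relative, or exchange, mobility. It is what a rank-rank slope measures, and what is at stake in equality of opportunity. The second is redistribution, for which governments have other tools. To know whether mobility is valuable in itself, the two must be separated.

Allmis, Elliott, Ghiglino and Langtry (2026), henceforth AEGL, study mobility when people lose utility from consuming less than each of their friends. In their four-class society, welfare rises with mobility when mobility is low and falls when it is high. This is true however friendships are divided between people of the same ability and people of the same background. It suggests that birth should always retain some weight. But their mobility parameter does both things at once. At either extreme, half of society is rich and half is poor. In between there is a middle class, and incomes are more equal.

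We keep their preferences and the structure of their network, allow a continuum of abilities and backgrounds, and fix an arbitrary income distribution. Society chooses a \emph{reward rule}, which says how these incomes are handed out. Two rules are pure. Under \emph{caste}, income rank equals parental rank. Under \emph{meritocracy}, it equals ability rank. All other rules are mixed.

Our first result is that both of AEGL's signs reverse (Proposition \ref{p:local}). Along any regular path from caste to meritocracy, welfare starts by falling and ends by rising. This needs no conditions on third derivatives, on inequality aversion, or on the strength of comparisons. A little mobility separates friends who used to be equals. The one who falls behind spends more in order to catch up, and the one who pulls ahead feels no offsetting pressure to spend less. Average consumption therefore rises, and everyone further down pays for it.

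Our main result is global, and takes friends to mix uniformly on the trait they do not share. Let \emph{integration}, $\rho$, be the share of friendships that follow ability rather than background. With quadratic comparison costs and a standard class of preferences, meritocracy is the unique utilitarian optimum among all reward rules when $\rho>1/2$. Caste is the unique optimum when $\rho<1/2$, and no mixed rule is optimal at any $\rho$ (Proposition \ref{p:global}). The threshold depends on neither the income distribution nor the strength of comparisons. For more convex comparison costs we give an explicit threshold for the odds $\rho/(1-\rho)$, and show that it is within a factor of two of the best possible. For arbitrary smooth preferences and inequality aversion, meritocracy is still the unique optimum once integration is high enough (Proposition \ref{p:general}).

The difficulty is that consumption is an equilibrium outcome. If people simply consumed their incomes, the quadratic case would be the Efron--Stein inequality. But a reward rule also determines how the pressure to catch up cascades through the network, and a cleverly arranged society can interrupt the cascade. Indeed the theorem is false for rules that are not increasing (Remark \ref{r:shield}). We attach to each income level a shadow price for the harm its consumption does further down. We then prove an inequality, for groups of four agents, that controls direct comparison costs and these shadow costs together.

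\paragraph{Mobility and redistribution.} In the quadratic benchmark, any advantage that intermediate mobility has in AEGL's model comes from the change in the income distribution. A pure rule that delivers the same distribution does strictly better. So comparisons can give a reason to compress incomes, but in a sufficiently integrated society they give no reason to let birth decide who receives them.

\paragraph{A Roadmap.} Section \ref{s:lit} reviews earlier work. Section \ref{s:model} gives the model and Section \ref{s:beh} describes equilibrium. Section \ref{s:welfare} contains the main results. Section \ref{s:scope} extends them and shows where they stop, and Section \ref{s:disc} concludes. All proofs are in Appendix \ref{s:proofs}.

\section{Related Literature}\label{s:lit}

\paragraph{Social mobility.} The practice of evaluating mobility with marginal distributions held fixed goes back at least to Markandya (1982) and Atkinson and Bourguignon (1982); see also Dardanoni (1993) and Gottschalk and Spolaore (2002). There, mobility matters because welfare depends on the incomes of a dynasty over time. Here it matters because it changes the gaps between friends, and behavior responds. Chetty, Hendren, Kline and Saez (2014) distinguish relative from absolute mobility in data. Lenski (1954) is the classic sociological account of the strain of ranking high on one dimension and low on another.

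\paragraph{Social comparisons.} Comparisons on networks are studied by Ghiglino and Goyal (2010), Immorlica, Kranton, Manea and Stoddard (2017), Ushchev and Zenou (2020) and Langtry (2023), among others. Hopkins and Kornienko (2010) show, in a tournament, that inequality of endowments and inequality of rewards have different welfare effects. The closest paper is AEGL. The game, the notion of integration, and the thesis that integration and mobility are complements are all theirs. Their welfare results sign derivatives near extreme values of mobility or integration, along a one-parameter family of four-class societies. We know of no earlier characterization of the optimal allocation of a given income distribution in this game.

\paragraph{Methods.} Bounding the diagonals of a quadrilateral by its sides is the idea behind Enflo's (1969) roundness, and is one route to the inequality of Efron and Stein (1981). Comparing the solution of an equation with that of a more symmetric one is in the spirit of Talenti (1976). Our shadow prices are adjoint variables, used as in Mangasarian's (1966) sufficiency theorem. We use these ideas, but prove everything we need.

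\section{Model}\label{s:model}

\paragraph{Agents and endowments.} There is a unit mass of agents. Agent $p=(a,b)$ has an \emph{ability} rank $a$ and a \emph{background} rank $b$, which are independent and uniform on $[0,1]$. Earning potential, which we call \emph{income}, has a given non-degenerate distribution $\mu$ on a compact interval $Y$, with quantile function $Q$.

A \emph{reward rule} is a Borel function $y:[0,1]^2\to Y$ that is non-decreasing in each argument and has distribution $\mu$. We identify rules that agree almost everywhere. The two pure rules are \emph{caste}, $y^C(a,b)=Q(b)$, and \emph{meritocracy}, $y^M(a,b)=Q(a)$.

\paragraph{Network.} Each agent has friends of total weight $\theta>0$, and $\rho\in(0,1)$ is the level of integration. Agent $(a,b)$ puts weight
\[
\alpha:=\theta(1-\rho)\ \text{ on agents }(a',b),\ a'\sim K_A(a,\cdot),\qquad
\beta:=\theta\rho\ \text{ on agents }(a,b'),\ b'\sim K_B(b,\cdot).
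\]
We write $G(p,\cdot)$ for the resulting measure on her friends. The probability kernels $K_A$ and $K_B$ have strictly positive densities and are stochastically increasing: higher-ranked agents have weakly higher-ranked friends. There is \emph{uniform mixing} if both densities equal one.

\paragraph{Actions and Preferences.} Agents simultaneously choose consumption $x_p>0$, and receive
\[
U_p=u(x_p,y_p)-\int F(x_q-x_p)\,G(p,dq).
\]
Only upward comparisons hurt, so $F(z)=0$ for $z\le0$. The following holds throughout.

\begin{ass}\label{a:1}
(i) $u$ is three times continuously differentiable, $u_{xx}<0$, $u_{xy}>0$, and $u(\cdot,y)$ has an interior maximizer $x^\circ(y)$. (ii) On $[0,\infty)$, $F$ is three times continuously differentiable, with $F(0)=F'(0)=0$ and $F''>0$.
\end{ass}

Let $X:=x^\circ(Y)$, an interval of length $\Delta>0$. The \emph{curvature ratio} of comparison costs is
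\[
R:=\frac{\max_{[0,\Delta]}F''}{\min_{[0,\Delta]}F''}\ \ge 1 .
\]
Quadratic costs have $R=1$.

\paragraph{Solution Concept.} An equilibrium is a bounded measurable consumption profile at which every agent is best responding.

\subsection{Discussion}
AEGL's society is a special case. Take uniform mixing, call an agent high-ability if $a>1/2$ and rich-born if $b>1/2$, and let $y$ be constant on the four resulting classes. Half of all links then stay within a class, and we recover their model with total weight $\theta/2$ on other classes.

Assumption \ref{a:1} adds to theirs one more derivative of $u$ and the condition $F''>0$, including at zero. We do not need their assumptions that $u_y>0$ and that $V(y):=\max_x u(x,y)$ is concave. As in their model, ability is the part of talent that is unrelated to parents, and each friendship is built on one shared trait.

\section{Behavior}\label{s:beh}

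\begin{rem}\label{r:eq}
Every reward rule has a unique equilibrium. Consumption lies in $X$ and is non-decreasing in ability and in background.
\end{rem}

A useful reference point is the \emph{anonymous society of strength $\kappa$}. In it, every agent compares herself, with total weight $\kappa$, to people drawn at random from the population. An agent with income $y$ then consumes some $\xi_\kappa(y)$ and obtains some utility $U^*_\kappa(y)$.

\begin{rem}\label{r:pure}
With uniform mixing, an agent with income $y$ obtains $U^*_\alpha(y)$ under meritocracy and $U^*_\beta(y)$ under caste. Moreover $U^*_\kappa(y)$ is decreasing in $\kappa$, strictly if $\mu\{y'>y\}>0$.
\end{rem}

Under meritocracy, friends of the same ability have the same income, so only the weight $\alpha$ generates comparisons. Under caste, only $\beta$ does. Meritocracy is thus the better pure rule exactly when $\rho>1/2$. The question is whether some mixed rule beats both.

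\section{Welfare}\label{s:welfare}

Welfare under the rule $y$ is $W(y):=\E\,\varphi(U_p)$, evaluated in equilibrium. Here $\varphi$ is twice continuously differentiable with $\varphi'>0\ge\varphi''$. Welfare is \emph{utilitarian} if $\varphi$ is the identity.

We first redo AEGL's exercise with $\mu$ held fixed. A \emph{mobility path} is a family of reward rules $(y_s)_{s\in[0,1]}$ with $y_0=y^C$ and $y_1=y^M$. It is \emph{regular} if, as $\varepsilon\to0$, each of
\[
\frac{y_\varepsilon-y_0}{\varepsilon}\qquad\text{and}\qquad\frac{y_{1-\varepsilon}-y_1}{\varepsilon}
\]
is uniformly bounded and converges almost everywhere to a non-zero function. The leading example ranks agents by the index $sa+(1-s)b$ and hands out incomes in that order. This path is regular whenever $Q$ is continuously differentiable.\footnote{For $s<1$, the rank of $(a,b)$ is the average over $a'\in[0,1]$ of $b+s(a-a')/(1-s)$, truncated to $[0,1]$. So the first quotient is bounded and tends to $Q'(b)(a-\frac12)$. The second is symmetric.}

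\begin{prop}\label{p:local}
Let $\mu$ be atomless. For any $\theta$, $\rho$, $K_A$, $K_B$ and $\varphi$, and any regular mobility path, there is $c>0$ such that for all sufficiently small $\varepsilon>0$:

\noindent (i) $W(y_\varepsilon)\le W(y^C)-c\,\varepsilon$, and

\noindent (ii) $W(y_{1-\varepsilon})\le W(y^M)-c\,\varepsilon$.
\end{prop}

These signs are the opposite of those in AEGL's Proposition 2. Both ends of the path are strict local maxima, and some interior point is worse than both. Welfare is therefore never an inverse-U along such a path.

To see why, start from caste. Because the distribution is fixed, the income changes among people of a given background average to zero, to first order. So do their direct effects on utility and on consumption. But gaps now open between friends of the same background. The cost of these gaps is of second order, while the extra consumption they induce is of first order. That consumption is a first-order loss to everyone who was already looking up at these agents.

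\paragraph{The optimal rule.} Proposition \ref{p:local} leaves open that a rule far from both ends is best. We now rule this out, first under a condition on third derivatives.

\begin{ass}\label{a:2}
$u_{xxx}\ge0$ and $u_{xxy}\ge0$ on $X\times Y$, and $F'''\ge0$ on $[0,\Delta]$.
\end{ass}

The conditions on $u$ say that marginal utility falls no faster for those who consume or earn more. They hold for the linear-quadratic form $V(y)-\frac12(x-y)^2$. They also hold for the labor supply models $x-x^2/(2y)$ and $\log x-x/y$, in which $y$ is the wage.

\begin{prop}\label{p:global}
Suppose there is uniform mixing, Assumption \ref{a:2} holds, and welfare is utilitarian. Then for every $\mu$ and every $\theta$:

\noindent (i) If $\rho/(1-\rho)>R$, meritocracy is the unique optimal reward rule. Every rule $y$ satisfies
\[
W(y^M)-W(y)\ \ge\ c\,\big(\rho-R(1-\rho)\big)\,\E\Var(y\mid a),
\]
where $c>0$ depends only on $u$, $F$, $Y$ and $\theta$.

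\noindent (ii) If $(1-\rho)/\rho>R$, caste is the unique optimal reward rule.

\noindent (iii) If $F$ is quadratic, the optimum is meritocracy for $\rho>1/2$ and caste for $\rho<1/2$. At $\rho=1/2$ these two rules are optimal and no other is.
\end{prop}

The quantity $\E\Var(y\mid a)$ is the income variance among people of equal ability, a measure of inequality of opportunity. In an integrated society, part (i) says that the welfare loss is at least proportional to it. Part (iii) is the strongest form that complementarity between integration and mobility could take: optimal mobility jumps from none to complete as integration crosses one half.

For the intuition, take two abilities and two backgrounds. The four agents form a rectangle whose sides are friendships and whose diagonals join strangers. Under a pure rule, people compare themselves with a random sample of the population, so the relevant gaps are distributed like the diagonals. A mixed rule replaces the diagonals by the sides. With quadratic costs, the four sides cost at least as much as the two diagonals. The pressure to catch up must also be counted, and it does most harm when it falls on agents near the top, whom many others look up to. The diagonal from the lowest corner to the highest puts all its pressure on the lowest corner. The sides move part of that pressure onto the two middle corners, where it is more damaging.

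\paragraph{General preferences.} Without Assumption \ref{a:2}, and with inequality aversion, we lose the explicit threshold but keep the conclusion.

\begin{prop}\label{p:general}
Suppose there is uniform mixing. For any $u$, $F$, $Y$, $\varphi$ and $\theta$, there is $\bar\rho<1$ such that, for every $\mu$:

\noindent (i) meritocracy is the unique optimal reward rule if $\rho\ge\bar\rho$, and

\noindent (ii) caste is the unique optimal reward rule if $\rho\le1-\bar\rho$.
\end{prop}

In AEGL's model, the last step towards complete mobility lowers welfare at every $\rho<1$. Here a level of integration short of one makes complete mobility better than every alternative, for all income distributions at once.

\paragraph{Where the inverse-U comes from.} Let $y_s$ now be AEGL's four-class rule and $\mu_s$ its distribution, so that $\mu_0=\mu_1$. Let $W^{\rm pure}(\mu)$ be welfare under the better pure rule for $\mu$. In the setting of Proposition \ref{p:global}(iii), for every $s\in(0,1)$,
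\[
W(y_s)-\max\{W(y_0),W(y_1)\}\ <\ W^{\rm pure}(\mu_s)-W^{\rm pure}(\mu_0).
\]
So the change in distribution accounts for more than the whole advantage of intermediate mobility. The pure rule for $\mu_s$ uses finer ranks than ``high'' and ``low'', which is why it is not available in a model with two levels of each trait.

For an example, take $u=V(y)-\frac12(x-y)^2$, $F(z)=z^2/2$ and $\alpha=\beta=2$, and measure an agent's loss by $V(y_p)-U_p$. With incomes $1$ and $2$ in equal shares, either pure rule gives an average loss of $0.125$. AEGL's midpoint pays $1$, $1.5$, $1.5$ and $2$ to the four classes and reduces the loss to $5/64\approx0.078$. A pure rule that pays these same incomes reduces it further, to $17/240\approx0.071$. The poorest class does prefer the midpoint, where its loss is $3/16$ rather than $1/5$. Proposition \ref{p:global} is thus a statement about total welfare, not a Pareto ranking.

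\section{The Scope of the Results}\label{s:scope}

\subsection{More traits, and strangers}
Let agents have $m\ge2$ independent uniform traits $t_1,\dots,t_m$. Each agent puts weight $\theta_j>0$ on people who share all her traits except $t_j$, which is redrawn uniformly. She puts weight $\theta_0\ge0$ on people drawn at random from the population. A reward rule has distribution $\mu$ and is non-decreasing in every trait.

\begin{prop}\label{p:traits}
Suppose $F$ is quadratic, Assumption \ref{a:2} holds, and welfare is utilitarian. If $\theta_j=\min_{1\le i\le m}\theta_i$, then $y=Q(t_j)$ is an optimal reward rule.
\end{prop}

Society should reward a single trait: the one on which friends differ least often.

\subsection{Mobility by lottery}
Return to two traits with uniform mixing. Another common model of exchange mobility gives each agent income $Q(a)$ with probability $s$ and $Q(b)$ otherwise, independently of her traits and her friends. Here the threshold is one half for all preferences.

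\begin{prop}\label{p:lottery}
For every $s$, each agent under the lottery is weakly worse off than an agent with the same income under meritocracy if $\rho\ge1/2$, and under caste if $\rho\le1/2$.
\end{prop}

\subsection{Two limits}
The curvature ratio cannot be removed from Proposition \ref{p:global}. A mixed rule replaces some large gaps by pairs of smaller ones, and this helps when costs are more convex than quadratic.

\begin{rem}\label{r:band}
In the setting of Proposition \ref{p:global}, suppose $1\le\rho/(1-\rho)<(1+R)/2$. Then for some $\mu$ and all sufficiently small $\theta$, a mixed rule is strictly better than both pure rules.
\end{rem}

Nor can we drop the requirement that rules be increasing. When comparisons are strong, it can pay to place the rich where only the poor see them, so that the middle class never joins the race.

\begin{rem}\label{r:shield}
There is an example with uniform mixing, linear-quadratic $u$, quadratic $F$ and $\rho=1/2$ in which a non-monotone allocation of $\mu$ is weakly better than both pure rules at every income level, and strictly better for the poorest.
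\end{rem}

\section{Concluding Discussion}\label{s:disc}

\subsection{Policy Implications}
Suppose a government can choose the income distribution from some feasible set, and can separately choose who receives which income. Our global results hold distribution by distribution. So wherever they apply, it should deal with inequality through the first choice and use a pure rule for the second. Integration determines which pure rule. Proposition \ref{p:local} adds a warning for gradual reform: the first steps away from caste lower welfare, even where full meritocracy would raise it.

The optimality of caste in a segregated society concerns only the channel modeled here. It gives no weight to fairness, or to the output gained by matching talent to jobs.

\subsection{Evidence}
AEGL document an inverse-U across US counties, mainly using absolute upward mobility, and it survives a control for the Gini coefficient. That measure also moves with local growth, as they discuss, so it is not the variable studied here. Our results do not explain their finding. Testing them would require variation in relative mobility among places with similar income distributions.

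\subsection{What Remains Open}
Proposition \ref{p:local} uses the fact that some friends share a trait exactly, as they do in a society of classes. The global results also use uniform mixing. We have not characterized the optimum on general networks, or at intermediate integration outside the quadratic benchmark. Remark \ref{r:band} shows that the answer there will sometimes be a mixed rule.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Allmis, P., M. Elliott, C. Ghiglino and A. Langtry (2026). Mobile but miserable: Social comparison networks and social mobility. arXiv:2609.06841.
\item Atkinson, A. B. and F. Bourguignon (1982). The comparison of multi-dimensioned distributions of economic status. \emph{Review of Economic Studies} 49.
\item Chetty, R., N. Hendren, P. Kline and E. Saez (2014). Where is the land of opportunity? The geography of intergenerational mobility in the United States. \emph{Quarterly Journal of Economics} 129.
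\item Dardanoni, V. (1993). Measuring social mobility. \emph{Journal of Economic Theory} 61.
\item Efron, B. and C. Stein (1981). The jackknife estimate of variance. \emph{Annals of Statistics} 9.
\item Enflo, P. (1969). On the nonexistence of uniform homeomorphisms between $L_p$-spaces. \emph{Arkiv f\"or Matematik} 8.
\item Ghiglino, C. and S. Goyal (2010). Keeping up with the neighbors: Social interaction in a market economy. \emph{Journal of the European Economic Association} 8.
\item Gottschalk, P. and E. Spolaore (2002). On the evaluation of economic mobility. \emph{Review of Economic Studies} 69.
\item Hopkins, E. and T. Kornienko (2010). Which inequality? The inequality of endowments versus the inequality of rewards. \emph{American Economic Journal: Microeconomics} 2.
\item Immorlica, N., R. Kranton, M. Manea and G. Stoddard (2017). Social status in networks. \emph{American Economic Journal: Microeconomics} 9.
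\item Langtry, A. (2023). Keeping up with ``the Joneses'': Reference-dependent choice with social comparisons. \emph{American Economic Journal: Microeconomics} 15.
\item Lenski, G. (1954). Status crystallization: A non-vertical dimension of social status. \emph{American Sociological Review} 19.
\item Mangasarian, O. L. (1966). Sufficient conditions for the optimal control of nonlinear systems. \emph{SIAM Journal on Control} 4.
\item Markandya, A. (1982). Intergenerational exchange mobility and economic welfare. \emph{European Economic Review} 17.
\item Talenti, G. (1976). Elliptic equations and rearrangements. \emph{Annali della Scuola Normale Superiore di Pisa} 3.
\item Ushchev, P. and Y. Zenou (2020). Social norms in networks. \emph{Journal of Economic Theory} 185.
\end{list}}

\appendix
\numberwithin{equation}{section}
\section{Proofs}\label{s:proofs}

\paragraph{Preliminaries.} Let $h:=-u_x$, so that $h_x>0>h_y$. Let $f:=F'$, which vanishes on $(-\infty,0]$. Write $\underline h,\overline h$ for the minimum and maximum of $h_x$ on $X\times Y$. Write $\underline k,\overline k$ for those of $F''$ on $[0,\Delta]$, so that $R=\overline k/\underline k$. Then $f$ is non-decreasing and $\overline k$-Lipschitz on $[-\Delta,\Delta]$, and
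\begin{equation}\label{e:k}
\underline k z\le f(z)\le\overline k z,\qquad \tfrac12\underline k z^2\le F(z)\le\tfrac12\overline k z^2\qquad(0\le z\le\Delta).
\end{equation}

An \emph{economy} is any probability space of agents, with measurable incomes $y_p\in Y$ and a kernel $G$ of total weight at most $\theta$. For a profile $z$, define the pressure $P_z(p,t):=\int f(z_q-t)\,G(p,dq)$. Payoffs are strictly concave in own consumption, so $x$ is an equilibrium if and only if
\begin{equation}\label{e:foc}
h(x_p,y_p)=P_x(p,x_p)\quad\text{for all }p.
\end{equation}
The first lemma adapts AEGL's uniqueness and contraction arguments to this setting.

\begin{lem}\label{l:eq}
(i) Every economy has a unique equilibrium $x$, and it takes values in $X$.

\noindent (ii) If $z$ takes values in $X$ and $h(z_p,y_p)\le P_z(p,z_p)$ for all $p$, then $z\le x$. The same holds with both inequalities reversed.

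\noindent (iii) Adding links weakly raises every agent's consumption and weakly lowers her utility.

\noindent (iv) On a given network, the equilibria for incomes $y$ and $\tilde y$ satisfy $\sup|x-\tilde x|\le(\max u_{xy}/\underline h)\sup|y-\tilde y|$.
\end{lem}

\begin{proof}
Pressure is non-negative, so any equilibrium has $x_p\ge x^\circ(y_p)$. If $\sup x>\max X$, agents near the supremum face pressure near zero while $h$ is bounded away from zero, contradicting \eqref{e:foc}. So equilibria take values in $X$.

For $z$ with values in $X$, let $(Tz)_p\in X$ be the unique root $t$ of $h(t,y_p)=P_z(p,t)$. The map $T$ is monotone. Suppose $z\le z'+\eta$ and $d:=(Tz)_p-(Tz')_p>0$. Subtracting the two equations gives $\underline h d\le\theta\overline k(\eta-d)^+$, so $d\le\eta\,\theta\overline k/(\underline h+\theta\overline k)$. Hence $T$ is a contraction in the supremum norm, which proves (i).

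In (ii) we have $z\le Tz$, so $z\le T^nz\to x$. The reverse case is the same. For (iii), the old equilibrium satisfies the hypothesis of (ii) in the new network. So consumption rises, and each agent's payoff from any given action falls.

For (iv), suppose $d:=\sup(x-\tilde x)>0$, and take $p$ with $x_p-\tilde x_p>d-\eta>0$. Every gap $x_q-x_p$ is at most $\tilde x_q-\tilde x_p+\eta$. So \eqref{e:foc} gives $\underline h(d-\eta)-\max u_{xy}\cdot\sup|y-\tilde y|\le\theta\overline k\eta$. Let $\eta\to0$, and then exchange $x$ and $\tilde x$.
\end{proof}

\begin{lem}\label{l:mono}
Under any reward rule, $x$ is non-decreasing in each trait. If $p\le q$ coordinatewise, then
\[
y_q-y_p\le C_0\,(x_q-x_p),\qquad\text{where } C_0:=(\overline h+\theta\overline k)\big/\min_{X\times Y}u_{xy}.
\]
\end{lem}

\begin{proof}
If $z$ is non-decreasing, so is $P_z(\cdot,t)$, because the kernels are stochastically increasing. Since $y$ is non-decreasing and $h_y<0$, the profile $Tz$ is non-decreasing too. Iterating from a constant profile gives the first claim. Next,
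\[
h(x_q,y_q)=P_x(q,x_q)\ge P_x(p,x_q)\ge h(x_p,y_p)-\theta\overline k(x_q-x_p).
\]
Combine this with $h(x_q,y_q)-h(x_p,y_p)\le\overline h(x_q-x_p)-\min u_{xy}\cdot(y_q-y_p)$.
\end{proof}

\paragraph{Shadow prices.} Fix $\kappa\in(0,\theta]$. The anonymous society is the economy on $(Y,\mu)$ with $G(y,\cdot)=\kappa\mu$. Its equilibrium $\xi=\xi_\kappa$ is defined on all of $Y$ and solves
\begin{equation}\label{e:mf}
h(\xi(y),y)=\kappa\int f(\xi(y')-\xi(y))\,\mu(dy').
\end{equation}
It is strictly increasing, because $h(t,y)-\kappa\int f(\xi(y')-t)\,\mu(dy')$ is strictly increasing in $t$ and strictly decreasing in $y$.

Let $W^*_\kappa:=\int\varphi(U^*_\kappa)\,d\mu$ and $\omega(y):=\varphi'(U^*_\kappa(y))$. The function $U^*_\kappa$ is a maximum over $X$ of functions that are Lipschitz in $y$ with constant $\max|u_y|$. Its values lie in $[\min u-\theta F(\Delta),\max u]$. So $\omega$ is $L$-Lipschitz and $0<\underline\omega\le\omega\le\overline\omega$, for constants that do not depend on $\mu$ or $\kappa$.

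The shadow price $\lambda$ is defined by $\lambda(y)=N(y)/D(y)$, where
\begin{equation}\label{e:lambda}
\begin{aligned}
N(y)&:=\kappa\int_{y'<y}\Big[\omega(y')F'(\xi(y)-\xi(y'))+\lambda(y')F''(\xi(y)-\xi(y'))\Big]\mu(dy'),\\
D(y)&:=h_x(\xi(y),y)+\kappa\int_{y'>y}F''(\xi(y')-\xi(y))\,\mu(dy').
\end{aligned}
\end{equation}

\begin{lem}\label{l:lambda}
(i) Equation \eqref{e:lambda} has a solution with $0\le\lambda\le\kappa\,(\overline\omega F'(\Delta)/\underline h)\,e^{\theta\overline k/\underline h}$. It satisfies $\lambda(y)>0$ whenever $\mu\{y'<y\}>0$.

\noindent (ii) If $y\le z$ then $\lambda(y)\le M\lambda(z)$, where $M:=R(\overline h+\theta\overline k)/\underline h$. Under Assumption \ref{a:2} we may take $M=1$.
\end{lem}

\begin{proof}
(i) The equation has the form $\lambda=\lambda_0+\mathcal V\lambda$, with $0\le\lambda_0\le\kappa\overline\omega F'(\Delta)/\underline h$. The operator $\mathcal V$ integrates over $\{y'<y\}$ against a non-negative kernel bounded by $\theta\overline k/\underline h$. The set $\{y_1<\dots<y_n\}$ has $\mu^{\otimes n}$-measure at most $1/n!$. So $\lambda:=\sum_{n\ge0}\mathcal V^n\lambda_0$ converges and obeys the bound. Positivity follows from $\lambda\ge\lambda_0$.

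(ii) In passing from $y$ to $z$, the domain of integration in $N$ grows and the $F'$ term rises. The $F''$ term falls by at most a factor $R$. So $N(y)\le RN(z)$. Also $\underline h\le D\le\overline h+\theta\overline k$. Under Assumption \ref{a:2}, $F''$ is non-decreasing and $h_x$ is non-increasing in both arguments. Then $N$ is non-decreasing and $D$ is non-increasing.
\end{proof}

Given an economy, write $\omega_p:=\omega(y_p)$ and $\lambda_p:=\lambda(y_p)$. Define
\[
\Theta_p(z):=\omega_pF(z)+\lambda_pf(z).
\]
This is the full cost of a gap $z$ faced by agent $p$: her own loss, plus the shadow cost of the pressure it puts on her. The next lemma uses the condition
\begin{equation}\label{e:C}
\omega(y)h_x(t,y)-\lambda(y)h_{xx}(t,y)>0,\qquad \omega(y)F''(z)+\lambda(y)F'''(z)\ge0
\end{equation}
for all $t\in X$, $y\in Y$ and $z\in[0,\Delta]$. It holds under Assumption \ref{a:2}. By Lemma \ref{l:lambda}(i), it also holds without that assumption for all $\kappa$ below a positive bound that is independent of $\mu$.

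\begin{lem}\label{l:dual}
Suppose \eqref{e:C} holds. Take any economy in which income has distribution $\mu$, with equilibrium $x$ and welfare $W$. Let $p,p'$ be independent random agents. Then
\[
W^*_\kappa-W\ \ge\ \E\int\Theta_p(x_q-x_p)\,G(p,dq)\ -\ \kappa\,\E\,\Theta_p(x_{p'}-x_p).
\]
The inequality is strict unless $x_p=\xi(y_p)$ almost surely.
\end{lem}

\begin{proof}
\textbf{Step 1: a Lagrangian.} Let $\Phi_p(t):=-\omega_pu(t,y_p)-\lambda_ph(t,y_p)$. For a profile $z$ with values in $X$, set
\[
J(z):=\E\,\Phi_p(z_p)+\kappa\,\E\,\Theta_p(z_{p'}-z_p).
\]
Let $x^*_p:=\xi(y_p)$. The terms in $\lambda$ cancel by \eqref{e:mf}, so $J(x^*)=-\E[\omega_pU^*_\kappa(y_p)]$. In the same way, \eqref{e:foc} gives
\[
-\E[\omega_pU_p]=\E\,\Phi_p(x_p)+\E\int\Theta_p(x_q-x_p)\,G(p,dq).
\]
Concavity of $\varphi$ gives $W^*_\kappa-W\ge\E[\omega_p(U^*_\kappa(y_p)-U_p)]$. This lower bound equals $J(x)-J(x^*)$ plus the right-hand side in the lemma. It remains to show that $x^*$ is the unique minimizer of $J$.

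\textbf{Step 2: convexity.} By \eqref{e:C}, $\Phi_p$ is strictly convex. The function $\Theta_p$ is zero on $[-\Delta,0]$, and is convex and increasing on $[0,\Delta]$. So it is convex on $[-\Delta,\Delta]$. A subgradient at $z$ is $0$ if $z\le0$, and $\omega_pF'(z)+\lambda_pF''(z)$ if $z>0$.

Since $\xi$ is strictly increasing, $x^*_{p'}>x^*_p$ exactly when $y_{p'}>y_p$. Apply the subgradient inequalities at $x^*$, and exchange $p$ and $p'$ in the terms involving $x_{p'}-x^*_{p'}$. We obtain
\[
J(x)-J(x^*)\ \ge\ \E\big[\Gamma(y_p)(x_p-x^*_p)\big],
\]
strictly unless $x=x^*$ almost surely, where
\[
\Gamma(y)=\omega(y)\Big[h(\xi(y),y)-\kappa\int f(\xi(y')-\xi(y))\,\mu(dy')\Big]-\lambda(y)D(y)+N(y).
\]
By \eqref{e:mf} and \eqref{e:lambda}, $\Gamma=0$.
\end{proof}

\paragraph{Rectangles.} Fix a reward rule, with equilibrium $x$. Take abilities $a_0\le a_1$ and backgrounds $b_0\le b_1$, and let the subscript $ij$ refer to agent $(a_i,b_j)$. Put
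\[
A:=x_{10}-x_{00},\qquad B_0:=x_{01}-x_{00},\qquad B_1:=x_{11}-x_{10},\qquad\delta:=(B_0-A)^+.
\]
By Lemma \ref{l:mono}, the numbers $A$, $B_0$, $B_1$ and $x_{11}-x_{01}=A-B_0+B_1$ are non-negative. Hence $0\le\delta\le\min\{B_0,B_1\}$. Define
\begin{align*}
S&:=\Theta_{00}(B_0)+\Theta_{10}(B_1),\\
Z&:=\big[\Theta_{00}(A+B_1)-\Theta_{00}(A)\big]-\big[\Theta_{01}(A-B_0+B_1)-\Theta_{01}(A-B_0)\big]+\Theta_{10}(\delta).
\end{align*}
Counting every pair in both directions, $S$ is the cost of the two sides along which background varies. Likewise $Z$ is the cost of the two diagonals minus that of the two sides along which ability varies.

\begin{lem}\label{l:rect}
(i) There is $r<\infty$, depending only on $u,F,Y,\varphi$ and $\theta$, such that $Z\le rS$.

\noindent (ii) With Assumption \ref{a:2} and utilitarian welfare, $Z\le RS$.

\noindent (iii) With utilitarian welfare and $F(z)=kz^2/2$ for $z\ge0$,
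\[
\frac{S-Z}{k}=\tfrac12(B_0-B_1)^2+\lambda_{00}(B_0-\delta)+(\lambda_{10}+\lambda_{01}-\lambda_{00})(B_1-\delta).
\]
\end{lem}

\begin{proof}
Split $Z=Z_F+Z_f$ and $S=S_F+S_f$ according to the two terms of $\Theta$.

\textbf{Step 1: pressure.} The middle bracket of $Z_f$ is non-negative, so we may drop it. Using \eqref{e:k}, then $\delta\le\min\{B_0,B_1\}$ and $\lambda_{00}\le M\lambda_{10}$,
\begin{align*}
Z_f&\le\overline k\,(\lambda_{00}B_1+\lambda_{10}\delta)
=\overline k\,\big(\lambda_{00}\delta+\lambda_{00}(B_1-\delta)+\lambda_{10}\delta\big)\\
&\le\overline k\,(\lambda_{00}B_0+M\lambda_{10}B_1)\ \le\ RM\,S_f.
\end{align*}

\textbf{Step 2: direct costs with equal weights.} Let $Z_F^1$ be $Z_F$ with $\omega\equiv1$. The function $z\mapsto F(|z|)$ is twice continuously differentiable, and $Z_F^1$ is a mixed difference of it:
\[
Z_F^1=\int_0^{B_0}\!\!\int_0^{B_1}F''(|A+v-t|)\,dv\,dt\ \le\ \overline kB_0B_1.
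\]
By \eqref{e:k}, $B_0B_1\le(F(B_0)+F(B_1))/\underline k$. So $Z_F\le RS_F$ in the utilitarian case. Step 1 with $M=1$ now gives (ii).

\textbf{Step 3: general weights.} We have
\[
Z_F=\omega_{01}Z_F^1+(\omega_{00}-\omega_{01})\big[F(A+B_1)-F(A)\big]+(\omega_{10}-\omega_{01})F(\delta).
\]
Lemma \ref{l:mono} gives $|\omega_{00}-\omega_{01}|\le LC_0B_0$. The bracket is at most $F'(\Delta)B_1$, and $F(\delta)\le\frac12\overline kB_0B_1$. So $Z_F\le C_1B_0B_1$, where $C_1:=\frac32\overline\omega\overline k+LC_0F'(\Delta)$. This proves (i) with $r:=\max\{RM,\,C_1/(\underline\omega\,\underline k)\}$.

\textbf{Step 4: the quadratic case.} Here $Z_F=kB_0B_1$ and $S_F=k(B_0^2+B_1^2)/2$. Also
\[
Z_f=k\big[\lambda_{00}B_1-\lambda_{01}(B_1-\delta)+\lambda_{10}\delta\big],\qquad S_f=k\big[\lambda_{00}B_0+\lambda_{10}B_1\big].
\]
Subtracting gives (iii).
\end{proof}

\subsection{Proof of Remarks \ref{r:eq} and \ref{r:pure}}
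Remark \ref{r:eq} follows from Lemmas \ref{l:eq} and \ref{l:mono}. With uniform mixing, the profile $\xi_\alpha(Q(a))$ solves \eqref{e:foc} under meritocracy, because links within an ability level have no gap. Caste is symmetric.

If $\kappa<\kappa'$, Lemma \ref{l:eq}(iii) gives $\xi_\kappa\le\xi_{\kappa'}$. Therefore
\[
U^*_{\kappa'}(y)\le u(\xi_{\kappa'}(y),y)-\kappa\int F(\xi_{\kappa'}(y')-\xi_{\kappa'}(y))\,\mu(dy')\le U^*_\kappa(y).
\]
The first inequality is strict if $\mu\{y'>y\}>0$. \hfill\qed

\subsection{Proof of Proposition \ref{p:local}}
We prove (ii). Part (i) follows by exchanging the traits.

Under $y^M$, the map $T$ preserves profiles that depend only on $a$. So equilibrium consumption and utility are functions $x^M(a)$ and $U^M(a)$. Since $\mu$ is atomless, $Q$ is strictly increasing, and by Lemma \ref{l:mono} so is $x^M$.

Let $x_\varepsilon$ be the equilibrium under $y_{1-\varepsilon}$, and put
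\[
g_\varepsilon:=(y_{1-\varepsilon}-y^M)/\varepsilon,\qquad w_\varepsilon:=(x_\varepsilon-x^M)/\varepsilon.
\]
Both are uniformly bounded, the second by Lemma \ref{l:eq}(iv). Let $g$ be the limit of $g_\varepsilon$. A bar denotes the average over $b$. Derivatives of $u$ and $h$ are evaluated at $(x^M(a),Q(a))$, and all $O(\cdot)$ terms are uniform over agents.

\paragraph{Step 1: income changes average to zero.} For every polynomial $\psi$ we have $\E\psi(y_{1-\varepsilon})=\E\psi(y^M)$. Dividing the difference by $\varepsilon$ and using dominated convergence gives $\E[\psi'(Q(a))\bar g(a)]=0$. Polynomials are dense in $C(Y)$ and $Q$ is injective, so $\bar g=0$ almost everywhere.

As $g\ne0$, the function $g(a,\cdot)$ is not almost everywhere constant for a set of $a$ of positive measure. Since $K_B$ has a positive density,
\[
\sigma(a):=\iint\big(g(a,b')-g(a,b)\big)^+K_B(b,db')\,db
\]
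is strictly positive on that set. Define $\sigma_\varepsilon$ in the same way from $g_\varepsilon$. Then $\sigma_\varepsilon\to\sigma$ and $\bar g_\varepsilon\to0$, boundedly and almost everywhere.

\paragraph{Step 2: average consumption rises.} Subtract the first order conditions under the two rules, and consider the three kinds of link of agent $(a,b)$.

For links to $(a',b)$ with $a'>a$, the initial gap $t=x^M(a')-x^M(a)$ is positive. We use $f(t+d)-f(t)\ge F''(t)d-Cd^2$, which holds because $f(z)+Cz^2$ is convex on $[-\Delta,\Delta]$ when $2C\ge\max|F'''|$. For links to $(a',b)$ with $a'\le a$, pressure was zero and so cannot fall. For links to $(a,b')$, pressure was also zero. By \eqref{e:k} and Lemma \ref{l:mono}, it is now at least $\varepsilon(\underline k/C_0)(g_\varepsilon(a,b')-g_\varepsilon(a,b))^+$ per unit of weight.

Let $\nu(a,da'):=\alpha\mathbf 1\{a'>a\}F''(x^M(a')-x^M(a))K_A(a,da')$, with total mass $n(a)\le\theta\overline k$. Dividing by $\varepsilon$ and averaging over $b$,
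\[
(h_x+n(a))\,\bar w_\varepsilon(a)\ \ge\ \int\bar w_\varepsilon(a')\,\nu(a,da')-h_y\,\bar g_\varepsilon(a)+\frac{\beta\underline k}{C_0}\,\sigma_\varepsilon(a)-O(\varepsilon).
\]
Fix any sequence $\varepsilon\to0$, and let $v:=\liminf\bar w_\varepsilon$ along it. By Fatou's lemma, for almost every $a$,
\begin{equation}\label{e:v}
(h_x+n(a))\,v(a)\ \ge\ \int v(a')\,\nu(a,da')+\frac{\beta\underline k}{C_0}\,\sigma(a).
\end{equation}
Let $v_0$ be the essential infimum of $v$. As $\nu(a,\cdot)$ has a density, \eqref{e:v} gives $h_xv(a)\ge-\theta\overline k(v(a)-v_0)$ almost everywhere. Letting $v(a)$ approach $v_0$ shows that $v_0\ge0$. Then \eqref{e:v} gives $v\ge c_0\sigma$ almost everywhere, with $c_0:=\beta\underline k/(C_0(\overline h+\theta\overline k))$.

\paragraph{Step 3: welfare falls.} The function $F$ has a Lipschitz derivative, so utility can be expanded with error $O(\varepsilon^2)$. Links within an ability level cost $O(\varepsilon^2)$. The terms in an agent's own consumption cancel by \eqref{e:foc}. Hence
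\begin{multline*}
\frac{W(y_{1-\varepsilon})-W(y^M)}{\varepsilon}
=\int\varphi'(U^M(a))\Big[u_y\,\bar g_\varepsilon(a)\\
-\alpha\int f(x^M(a')-x^M(a))\,\bar w_\varepsilon(a')\,K_A(a,da')\Big]da+O(\varepsilon).
\end{multline*}
By Steps 1 and 2 and Fatou's lemma, the limit superior along our sequence is at most
\[
-\alpha c_0\iint\varphi'(U^M(a))\,f(x^M(a')-x^M(a))\,\sigma(a')\,K_A(a,da')\,da .
\]
This is strictly negative, since $x^M$ is strictly increasing, $K_A$ has a positive density and $\sigma\neq0$. It does not depend on the sequence, which proves (ii). \hfill\qed

\subsection{Proof of Propositions \ref{p:global} and \ref{p:general}}
Take $\kappa=\alpha$, so that $W^*_\kappa=W(y^M)$ by Remark \ref{r:pure}. Fix a reward rule $y$, and suppose \eqref{e:C} holds.

\paragraph{Step 1: reduction to rectangles.} Draw $p=(a,b)$ and $p'=(a',b')$ independently, and write $p_A:=(a',b)$ and $p_B:=(a,b')$. With uniform mixing, Lemma \ref{l:dual} reads
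\[
W(y^M)-W(y)\ \ge\ \beta\,\E\,\Theta_p(x_{p_B}-x_p)-\alpha\,\E\big[\Theta_p(x_{p'}-x_p)-\Theta_p(x_{p_A}-x_p)\big].
\]
Let $a_0\le a_1$ and $b_0\le b_1$ be the ordered draws. Given this rectangle, $p$ is equally likely to be each of its four corners. Therefore
\begin{equation}\label{e:key}
W(y^M)-W(y)\ \ge\ \tfrac14\,\E[\beta S-\alpha Z].
\end{equation}

\paragraph{Step 2: bounding the sides.} By \eqref{e:k} and Lemma \ref{l:mono},
\begin{equation}\label{e:var}
\tfrac14\,\E S=\E\,\Theta_p(x_{p_B}-x_p)\ \ge\ \frac{\underline\omega\,\underline k}{2C_0^2}\,\E\big[((y_{p_B}-y_p)^+)^2\big]=\frac{\underline\omega\,\underline k}{2C_0^2}\,\E\Var(y\mid a).
\end{equation}
If $\E\Var(y\mid a)=0$, then $y$ is almost everywhere a non-decreasing function of $a$ with distribution $\mu$. That is, $y=y^M$.

\paragraph{Step 3: Proposition \ref{p:global}(i) and (ii).} Under Assumption \ref{a:2}, condition \eqref{e:C} holds for every $\kappa$. Lemma \ref{l:rect}(ii) and \eqref{e:key} give $W(y^M)-W(y)\ge\frac14(\beta-R\alpha)\E S$. With \eqref{e:var}, this is part (i), for $c=\theta\underline k/(2C_0^2)$. Exchanging the traits gives part (ii).

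\paragraph{Step 4: Proposition \ref{p:global}(iii).} Now $R=1$, so only $\rho=1/2$ remains. Then $\alpha=\beta$, both pure rules have welfare $W^*_\alpha$, and by \eqref{e:key} no rule does better.

Suppose $y$ does equally well. Then $x=\xi(y)$ almost everywhere by Lemma \ref{l:dual}, and $S=Z$ almost surely. All three terms in Lemma \ref{l:rect}(iii) are non-negative, since $\lambda_{01}\ge\lambda_{00}$. So almost surely
\[
B_0=B_1\qquad\text{and}\qquad\lambda_{10}(B_1-\delta)=\lambda_{10}\min\{A,B_0\}=0 .
\]
The first equality implies that $x=g_1(a)+g_2(b)$ almost everywhere, for some functions $g_1,g_2$. Almost surely, $A>0$ implies $y_{10}>y_{00}\ge\min\operatorname{supp}\mu$, and so $\lambda_{10}>0$ by Lemma \ref{l:lambda}(i). Hence $\min\{A,B_0\}=0$ almost surely.

But $A=|g_1(a)-g_1(a')|$ and $B_0=|g_2(b)-g_2(b')|$ are independent. So one of them vanishes almost surely. Then $x$, and with it $y=\xi^{-1}(x)$, depends on only one trait, and $y$ is pure.

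\paragraph{Step 5: Proposition \ref{p:general}.} Choose $\bar\rho<1$ so that, for all $\rho\ge\bar\rho$, condition \eqref{e:C} holds at $\kappa=\theta(1-\rho)$ and $\rho>r(1-\rho)$. Neither requirement involves $\mu$. Lemma \ref{l:rect}(i), \eqref{e:key} and \eqref{e:var} then give $W(y^M)>W(y)$ unless $y=y^M$. Exchanging the traits gives part (ii). \hfill\qed

\subsection{Proof of Proposition \ref{p:traits}}
Let $\theta$ be the total weight and $\kappa:=\theta_0+\min_{i\ge1}\theta_i$. The rule in the proposition has welfare $W^*_\kappa$. Fix any other reward rule. The proof of Lemma \ref{l:mono} shows that $x$ is non-decreasing in each trait. By Lemma \ref{l:lambda}(ii), so is $\lambda_p$.

For a set $I$ of traits, let $p_I$ be $p$ with the traits in $I$ redrawn, and put $e(I):=\E\,\Theta_p(x_{p_I}-x_p)\ge0$. Lemma \ref{l:dual} gives
\[
W^*_\kappa-W\ \ge\ \Big(\min_{i\ge1}\theta_i\Big)\Big[\sum_{i=1}^me(\{i\})-e(\{1,\dots,m\})\Big].
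\]
By induction, it is enough to show that $e(I\cup\{i\})\le e(I)+e(\{i\})$ for $i\notin I$.

Form a rectangle from two draws of the traits in $I$ and two draws of $t_i$, holding the other traits fixed. Let the second subscript order the draws of $t_i$. Choose the first subscript so that $x_{10}\ge x_{00}$. Then $A,B_0,B_1\ge0$, $\lambda_{01}\ge\lambda_{00}$ and $\lambda_{11}\ge\lambda_{10}$. As in Step 1 above, it suffices to show that the four sides cost at least as much as the two diagonals.

If $x_{11}\ge x_{01}$, the difference is given by Lemma \ref{l:rect}(iii), and is non-negative. Otherwise $x_{00}\le x_{10}\le x_{11}<x_{01}$, and the difference equals $k$ times
\[
\tfrac12(B_0-B_1)^2+\lambda_{00}\,(x_{10}-x_{00}+x_{01}-x_{11})+(\lambda_{11}-\lambda_{10})(x_{01}-x_{11})\ \ge\ 0 .
\]
This completes the proof. \hfill\qed

\subsection{Proof of Proposition \ref{p:lottery}}
Include the lottery outcome in each agent's type, and let $\kappa:=\min\{\alpha,\beta\}$. Any agent puts weight $\alpha s$ on friends of her own background who are paid by ability. She puts weight $\beta(1-s)$ on friends of her own ability who are paid by background. Income has distribution $\mu$ in both groups, and $\alpha s+\beta(1-s)\ge\kappa$.

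By \eqref{e:mf}, the profile $z_p:=\xi_\kappa(y_p)$ therefore satisfies $h(z_p,y_p)\le P_z(p,z_p)$. Lemma \ref{l:eq}(ii) gives $x\ge z$. So
\[
U_p\ \le\ \max_t\Big\{u(t,y_p)-\kappa\int F(\xi_\kappa(y')-t)\,\mu(dy')\Big\}=U^*_\kappa(y_p).
\]
Remark \ref{r:pure} completes the proof. \hfill\qed

\subsection{Proof of Remark \ref{r:band}}
Since $F'''\ge0$, we have $R=F''(\Delta)/F''(0)$. For small $\varepsilon>0$, define a rule $y$, and with it $\mu$, by
\[
x^\circ(y(a,b))=\min X+(\Delta-\varepsilon)\mathbf 1\{a>\tfrac12\}+\varepsilon\mathbf 1\{b>\tfrac12\}.
\]
Under any rule, \eqref{e:foc} gives $x=x^\circ(y)+O(\theta)$. So up to $O(\theta^2)$, welfare is $\int V\,d\mu$ minus the comparison costs at the profile $x^\circ(y)$. These costs are
\begin{align*}
\text{under }y:&\quad\tfrac14\big[\alpha F(\Delta-\varepsilon)+\beta F(\varepsilon)\big],\\
\text{under }y^M:&\quad\tfrac{\alpha}{16}\big[2F(\varepsilon)+2F(\Delta-\varepsilon)+F(\Delta)+F(\Delta-2\varepsilon)\big].
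\end{align*}
The first minus the second is $\frac{\varepsilon^2}{16}\big[(2\beta-\alpha)F''(0)-\alpha F''(\Delta)\big]+o(\theta\varepsilon^2)$. This is negative for small $\varepsilon$ when $\beta/\alpha<(1+R)/2$. Fix such an $\varepsilon$ and take $\theta$ small. Then $y$ beats meritocracy, which is at least as good as caste since $\rho\ge1/2$. \hfill\qed

\subsection{Proof of Remark \ref{r:shield}}
Let $u=V(y)-\frac12(x-y)^2$, $F(z)=z^2/2$ and $\alpha=\beta=400$. Give income $2$ to the agents in $[0,\frac12]^2$. Give income $2.1$ to the agents in $(\frac12,1]^2$ for whom the fractional part of $2a+2b$ is below $1/40$. Give income $1$ to everyone else. The two higher incomes have masses $1/4$ and $1/160$.

Agents with income $2$ have no friends with income $2.1$, and every other agent puts weight at most $10$ on such friends. So the profile $z:=\max\{y,2\}$ satisfies $h(z_p,y_p)\ge P_z(p,z_p)$ for all $p$. By Lemma \ref{l:eq}(ii), $x\le z$. An agent with income $2$ or $2.1$ can thus obtain $V(y_p)$, her highest possible utility. By consuming $2$, an agent with income $1$ loses at most $\frac12+10\cdot\frac12(0.1)^2=0.55$ relative to $V(1)$.

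Under either pure rule, \eqref{e:mf} with $\kappa=400$ gives $\xi(2.1)=2.1$, $\xi(2)=29/14$, and
\[
\xi(1)=\frac{1+2.5\cdot2.1+100\cdot29/14}{103.5}>2.06 .
\]
So an agent with income $1$ loses more than $\frac12(1.06)^2>0.56$. \hfill\qed

\end{document}
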